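\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\pind}{{\rm pind}}
\newcommand{\per}{{\rm per}}
\newcommand{\dlog}{\operatorname{dlog}}

\newenvironment{proof}{
\par
\noindent {\bf Proof.}\rm}{\mbox{}\hfill\rule{0.5em}{0.809em}\par}

\begin{document}
\title{Permanents and total weightings with two weights per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(k,k')$-choosable if, given lists of $k$ real numbers on
its vertices and $k'$ real numbers on its edges, one can always select
weights so that adjacent vertices receive different sums. Wong and Zhu
conjectured that every graph is $(2,2)$-choosable and, more strongly,
that a matrix $A_G$ with $|E(G)|$ rows always has a square submatrix of
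order $|E(G)|$ with nonzero permanent. They verified this for subcubic
graphs, $2$-trees, Halin graphs and grids. We prove that it holds for
every graph once the rows indexed by a suitable forest are discarded,
and that no vertex column is needed. We also prove that every graph of
chromatic number $\chi\ge2$ is $(\chi^c,2)$-choosable, where $c$ is an
absolute constant. This settles the weaker $(k,2)$-choosability
conjecture on every class of bounded chromatic number. Finally, we
prove the permanent conjecture for $3$-trees. The conjectures remain
open in general.
\end{abstract}
{\small \noindent{\bf Key words:} Permanent index, total weighting,
chromatic number, logarithmic forms}

\section{Introduction}

Graphs are finite and simple. Given a {\em total weighting}
$f:V(G)\cup E(G)\to\mathbb R$, the {\em vertex sum} of $v$ is
$f(v)+\sum_{e\ni v}f(e)$. The weighting is {\em proper} if adjacent
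vertices have different sums. The 1-2-3 conjecture of Karo\'nski,
{\L}uczak and Thomason \cite{KLT} asks for a proper weighting with
vertex weights $0$ and edge weights in $\{1,2,3\}$, provided that no
edge is isolated. It was proved by Keusch \cite{Keusch}. The 1-2
conjecture of Przyby{\l}o and Wo\'zniak \cite{PW10} asks for one with
all weights in $\{1,2\}$. It was proved by Deng and Qiu \cite{DQ}, who
allow any two-element lists with a common difference.

List versions were introduced in \cite{BGN,PW11,WZ11}. A graph is
{\em $(k,k')$-choosable} if a proper total weighting can be selected
from any lists of $k$ reals on the vertices and $k'$ reals on the
edges. Wong and Zhu \cite{WZ23} showed that all graphs are
$(2,3)$-choosable. Graphs without isolated edges were shown to be
$(1,17)$-choosable by Cao \cite{Cao}, $(1,5)$-choosable by Zhu
\cite{Zhu}, and recently $(1,3)$-choosable by Wu and Yang \cite{WY};
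see also \cite{KK}. Much less is known when each edge has two weights.

\begin{conjecture}[\cite{WZ11}]\label{ck}
There is a constant $k$ for which all graphs are $(k,2)$-choosable.
In fact one may take $k=2$.
\end{conjecture}

Orient $G$ and introduce a variable $x_z$ for each vertex and edge $z$.
For an arc $e=(u,v)$, write the vertex sum of $v$ minus that of $u$ as
$\sum_z A_G[e,z]x_z$. This defines a matrix $A_G$, whose edge columns
form a square matrix $B_G$. The columns of $A_G$ satisfy
\begin{equation}\label{col}
A_G(uv)=A_G(u)+A_G(v).
\end{equation}
The {\em permanent index} $\pind(A)$ is the least $k$ such that some
square matrix with nonzero permanent can be assembled from columns of
$A$, none being used more than $k$ times. Such permanents are, up to
factorials, coefficients of $\prod_e\sum_zA[e,z]x_z$. By the
Combinatorial Nullstellensatz \cite{Alon}, the next conjecture therefore
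implies Conjecture \ref{ck} with $k=2$.

\begin{conjecture}[\cite{WZ11}]\label{cp}
Every graph $G$ satisfies $\pind(A_G)\le1$.
\end{conjecture}

Wong and Zhu \cite{WZ} proved Conjecture \ref{cp} for subcubic graphs,
$2$-trees, Halin graphs and grids. In \cite{WZd} they treated
$2$-degenerate graphs, and showed that every graph is
$(\lceil{\rm mad}(G)/2\rceil+1,2)$-choosable, where ${\rm mad}$ is the
maximum average degree. The criterion of Wu and Yang \cite{WY} gives a
nonzero permanent when any $t$ rows have nonzero entries in at least
$2t-1$ columns. If $G$ has $n$ vertices and $m$ edges, this criterion
can accommodate at most $(m+n+1)/2$ of the $m$ rows of $A_G$.

We prove three results. Theorem \ref{forest} accommodates all the rows
except those of a forest, for every graph, using edge columns only. In
particular, $B_G$ has a square submatrix of order at least $m-n+1$ with
nonzero permanent. Theorem \ref{chi} gives $(k,2)$-choosability with
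$k$ polynomial in the chromatic number and independent of the degrees.
Theorem \ref{3tree} establishes Conjecture \ref{cp} for $3$-trees. We
have not been able to remove the forest from the first result or the
chromatic number from the second.

\section{Permanents of large submatrices}

We write $A[I,J]$ for the submatrix with row set $I$ and column set
$J$, and $\overline I$ for the complement of $I$. The empty matrix has
determinant and permanent $1$.

\begin{theorem}\label{forest}
Every graph $G$ has edge sets $F$ and $Z$ of equal size such that $F$
is a forest and $\per(B_G[\overline F,\overline Z])\ne0$.
\end{theorem}

We deduce this from a statement about arbitrary matrices.

\begin{theorem}\label{matrix}
Let $A=(a_{ij})$ be a complex $m\times m$ matrix with no zero on its
diagonal. There are sets $F\subseteq\{1,\dots,m\}$ and
$Z\subseteq\{1,\dots,m-1\}$ of equal size with
$$\det(A[F,Z])\,\per(A[\overline F,\overline Z])\ne0.$$
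\end{theorem}

The method is that of Wu and Yang \cite{WY}, who obtain a nonzero
coefficient by comparing two differential forms modulo exact forms.
They report that their first proof used logarithmic de Rham cohomology,
and that Davis independently used sheaf cohomology. In their argument
each linear form has exponent at least two. Here we take exponent one,
and use the linear independence of the forms that get cancelled.

\medskip
\begin{proof}
We may assume $r=m-1\ge1$. Use coordinates $y_1,\dots,y_r$ on
$\mathbb C^r$, put $y_m=1$, and let
$$L_i=\sum_{j=1}^m a_{ij}y_j,\qquad g=\prod_{i=1}^m\frac{L_i}{y_i},\qquad
\omega=\dlog y_1\wedge\dots\wedge\dlog y_r,$$
where $\dlog h=dh/h$. Let $U$ be the affine variety on which all $y_j$
and $L_i$ are nonzero. By resolution of singularities, $U=X\setminus D$
for a smooth projective variety $X$ and a simple normal crossing
divisor $D$.

We need two classical facts. By Brieskorn \cite{Br}, $H^p(U,\mathbb C)$
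is spanned by wedge products of $p$ of the forms $\dlog y_j$ and
$\dlog L_i$. By Deligne \cite[3.2.13]{De},
$$\dim H^s(U,\mathbb C)=\sum_{p+q=s}\dim H^q(X,\Omega^p_X(\log D)).$$
The wedge products are global sections of $\Omega_X^p(\log D)$. As in
\cite{ESV}, comparing dimensions shows that they span all its global
sections, and that
\begin{equation}\label{van}
H^q(X,\Omega_X^p(\log D))=0\qquad\text{for all }p\text{ and all }q>0.
\end{equation}

For a divisor $\Delta$ supported on $D$, let $\mathcal K(\Delta)$ be
the complex $\Omega_X^\bullet(\log D)\otimes\mathcal O_X(\Delta)$ with
the ordinary exterior derivative. The first claim is standard (see
\cite[\S2]{EV}).

\begin{claim}\label{qi}
If a component $D_1$ of $D$ has coefficient $a\ne0$ in $\Delta$, then
$\mathcal K(\Delta-D_1)\subseteq\mathcal K(\Delta)$ is a
quasi-isomorphism.
\end{claim}
\begin{proof}
Take local coordinates adapted to $D$, with $D_1=\{z=0\}$. Contraction
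$\iota$ with $z\,\partial/\partial z$ preserves both complexes. On the
quotient, the Lie derivative $d\iota+\iota d$ is multiplication by
$-a$. Hence the quotient is exact.
\end{proof}

\begin{claim}\label{pole}
If $g$ vanishes along a component $D_1$ of $D$, then $\omega$ has no
pole along $D_1$.
\end{claim}
\begin{proof}
Some factor $f=L_i/y_i$ vanishes along $D_1$. Put $z_j=y_j/y_i$, so that
$f=a_{ii}+\sum_{j\ne i}a_{ij}z_j$. As $a_{ii}\ne0$, there is $j\ne i$
such that $a_{ij}\ne0$ and $z_j$ has order at most $0$ along $D_1$. Now
$$\omega=\pm\bigwedge_{l\ne i}\dlog z_l
=\pm\frac{f}{a_{ij}z_j}\,\dlog f\wedge\bigwedge_{l\ne i,j}\dlog z_l.$$
The coefficient on the right vanishes along $D_1$, and the remaining
form has at most a simple pole there.
\end{proof}

Let $\Delta_0$ and $\Delta_\infty$ be the divisors of zeros and poles of
$g$, and let $R$ be the reduced divisor underlying $\Delta_0$. Repeated
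use of Claim \ref{qi} shows that
$$g\,\Omega_X^\bullet(\log D)=\mathcal K(\Delta_\infty-\Delta_0)
\subseteq\mathcal K(\Delta_\infty-R)$$
is a quasi-isomorphism. By Claim \ref{pole}, $\omega$ is a global
section of the top term of the larger complex, so it defines a class in
its $r$th hypercohomology. The terms of the smaller complex are
isomorphic to the sheaves in (\ref{van}), so its hypercohomology is
computed by global sections. Thus the class of $\omega$ is represented
by $g\tau$ for some $\tau\in H^0(X,\Omega_X^r(\log D))$. Restricting to
the affine variety $U$, we find that $\omega-g\tau$ is exact on $U$.

The wedge product of the forms $\dlog L_i$ with $i\in F$ and
$\dlog y_j$ with $j\in\{1,\dots,r\}\setminus Z$, where $|F|=|Z|$, is
$$\pm\det(A[F,Z])\frac{\prod_{j\in Z}y_j}{\prod_{i\in F}L_i}\,\omega.$$
Hence, for suitable constants $c_{F,Z}$,
$$g\tau=\sum_{F,Z}c_{F,Z}\det(A[F,Z])
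\frac{\prod_{i\notin F}L_i}{\prod_{j\notin Z}y_j}\,\omega.$$
For small $\varepsilon>0$, the torus $|y_j|=\varepsilon^{m-j}$
($1\le j\le r$) lies in $U$, because one term of each $L_i$ dominates
the others. The forms $\omega$ and $g\tau$ have the same integral over
this torus. Integration extracts constant terms, and therefore
$$1=\sum_{F,Z}c_{F,Z}\det(A[F,Z])\,\per(A[\overline F,\overline Z]).$$
Some summand is nonzero, which proves Theorem \ref{matrix}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{forest}.}
The matrix $B_G$ has one diagonal block for each component, so assume
that $G$ is connected. If $G$ is a tree, take $F=Z=E(G)$. Otherwise we
check Hall's condition for the nonzero entries of $B_G$.

Let $S$ be a nonempty edge set, $Y$ its set of ends, and $S_1$ the set
of isolated edges of $(Y,S)$. The columns that are nonzero on the rows
$S$ are the edges which meet $Y$ and are not in $S_1$. So we need
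$|S_1|$ edges outside $S$ that meet $Y$. Suppose that $(Y,S)$ has
$t\ge|S_1|$ components. Connectivity gives at least $t$ such edges if
$Y\ne V(G)$, and at least $t-1$ if $Y=V(G)$. Failure would require
$Y=V(G)$, $t=|S_1|$ and exactly $t-1$ edges outside $S$. But then $G$
has $2t$ vertices and $2t-1$ edges, and is a tree.

Thus the columns can be permuted so that no diagonal entry is zero, and
Theorem \ref{matrix} applies. The rows in $F$ are linearly independent.
A suitably signed sum of the rows of any cycle is zero, so $F$ is a
forest.\hfill\rule{0.5em}{0.809em}

\begin{corollary}\label{treecol}
Every graph contains a forest $F$ with the following property. For any
fixed vertex weights and any edge lists of size two, the edge weights
can be selected so that the ends of each edge outside $F$ have
different sums.
\end{corollary}
\begin{proof}
Multiply the differences of vertex sums over the edges outside $F$. By
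Theorem \ref{forest}, the top-degree monomial $\prod_{e\notin Z}x_e$
has nonzero coefficient. Apply the Combinatorial Nullstellensatz.
\end{proof}

\medskip
Edge weightings whose colour classes induce forests were studied by
Gao, Wang and Wu \cite{GWW}. Corollary \ref{treecol} shows that two
weights always suffice, even from lists. The forest cannot be dropped
from this corollary or from Theorem \ref{forest}. For example, with
vertex weights $0$ and edge weights in $\{1,2\}$, every complete graph
on at least two vertices has two equal sums.

To {\em detach} an edge is to replace one of its ends by a new leaf.

\begin{corollary}
Every graph $G$ can be turned into a graph satisfying Conjecture
\ref{cp} by detaching the edges of a forest.
\end{corollary}
\begin{proof}
Start with the nonzero permanent in Theorem \ref{forest}. By
(\ref{col}) and multilinearity, each column $e\in F\setminus Z$ can be
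replaced by the column of an end $u_e$ of $e$, keeping the permanent
nonzero. Choose the end $u_e$ arbitrarily for $e\in F\cap Z$. Form $G'$
by detaching each $e\in F$ so that it keeps the end $u_e$. The matrix
just obtained is $B_{G'}[\overline F,\overline Z]$. Adding the rows $F$
and the columns of the new leaves multiplies its permanent by $\pm1$.
\end{proof}

\section{Graphs of bounded chromatic number}

\begin{theorem}\label{chi}
There is an absolute constant $c$ such that every graph of chromatic
number $\chi\ge2$ is $(\chi^c,2)$-choosable.
\end{theorem}

We shall fix the binary digits of the vertex sums one at a time,
starting with the least significant. Where many edges have similar
lists, we write a proper colouring into the digits. Prescribing a
colouring modulo an integer goes back to \cite{KLT}, and was combined
with high edge-connectivity in \cite{TWZ}. Elsewhere the vertices have
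many digits at their disposal, and use them to avoid their neighbours.
We make no attempt to optimize $c$.

\begin{lemma}[Thomassen \cite{Th}]\label{thom}
Let $q\ge2$, let $H$ be $(2q^2+q)$-edge-connected, and let
$p:V(H)\to\mathbb Z$ satisfy $\sum_vp(v)\equiv|E(H)|\pmod q$. Then $H$
has an orientation with $d^+(v)\equiv p(v)\pmod q$ for all $v$.
\end{lemma}

Fix $G=(V,E)$ and lists $L$ of size $k$ on the vertices and size $2$ on
the edges. Some $\mathbb Q$-linear map from the span of the weights to
$\mathbb Q$ is injective on every list. A weighting is proper whenever
its image is proper. After scaling, we may thus assume that all weights
are integers. {\em Digit $i$} of an integer $s$ is
$\lfloor s/2^i\rfloor\bmod2$. Put
$$b=\lceil\log_2\chi\rceil,\qquad q=2^{2b},\qquad
\lambda=2(2q^2+q),\qquad C=q(\lambda+b).$$

Let $w_e>0$ be the difference of the two weights of an edge $e$. The
{\em level} of $e$ is the largest $j$ with $2^j\mid w_e$. Two edges of
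level $j$ are in the same {\em class} if their differences agree modulo
$2^jq$. A {\em cluster} is a maximal $\lambda$-edge-connected subgraph,
with at least one edge, whose edges lie in one class. Clusters are
edge-disjoint, clusters of the same class are vertex-disjoint, and each
cluster has at least three vertices. A cluster whose edges have level
$j$ {\em covers} the levels $j,\dots,j+2b-1$.

Let $\Gamma_i$ be the spanning subgraph formed by the edges of level
$i$ and the clusters covering $i$. The vertex sets of its components
are the {\em $i$-parts}.

\begin{lemma}\label{rounds}
A weighting from $L$ can be built in finitely many rounds
$i=0,1,\dots$, where round $i$ permanently fixes digit $i$ of every
vertex sum. Before round $i$, each vertex has a nonempty remaining list
whose elements agree modulo $2^i$. The following choices are available
in round $i$, in any order.
\begin{enumerate}
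\item Each vertex keeps one nonempty residue class of its remaining
list modulo $2^{i+1}$. If there are two, they give it different digits.
\item Any number of times, we may switch digit $i$ at two vertices of
the same $i$-part.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the smaller weight on every edge. In each cluster $H$ take a
maximum cut $(X_H,Y_H)$. It contains at least half of every edge cut of
$H$, so its edges form a spanning $(2q^2+q)$-edge-connected subgraph
$H'$. Let $w_H=w_e$ for one edge $e$ of $H$. We maintain an integer
vector $f_H$ on $V(H)$, initially zero, whose sums over $X_H$ and $Y_H$
are equal. Provisionally, $w_Hf_H(v)$ is added to the sum at $v$.

In round $i$ we can switch digit $i$ at both ends of any edge $uv$ of
$\Gamma_i$, without changing lower digits. If $uv$ is in no cluster,
give it its larger weight. If it is in a cluster $H$ of level $j$, add
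$2^{i-j}$ to $f_H(u)$ and $\pm2^{i-j}$ to $f_H(v)$, with the sign that
keeps the two sums equal. A set meeting every $i$-part evenly is the
set of odd-degree vertices of a subgraph of $\Gamma_i$. So the total
effect of all requested switches can be realized using each edge at
most once.

After round $j+2b-1$ we settle each cluster $H$ of level $j$. By Lemma
\ref{thom}, orient $H'$ with outdegrees congruent modulo $q$ to $f_H$
on $X_H$ and to $d_{H'}-f_H$ on $Y_H$. Give the larger weight to the
edges directed from $X_H$ to $Y_H$, and remove the provisional terms.
These edges add $w_Hf_H(v)$ modulo $2^jq=2^{j+2b}$ at each $v$, so no
fixed digit changes. We stop when all levels of edges and clusters have
passed and every remaining list is a singleton.
\end{proof}

\medskip
An edge is {\em separated} once its ends differ in a fixed digit. Fix a
proper colouring $v\mapsto(\kappa_0(v),\dots,\kappa_{b-1}(v))$ by binary
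strings. A vertex is {\em reserved at $i$} if $i$ is even and the
vertex lies in a cluster covering $i$. For each even $i$, choose a
{\em root} in each component of the union of the clusters covering $i$.

At the start of an even round $i$, each reserved vertex keeps a largest
residue class of its list. By switches with the roots, we then give
each reserved non-root $v$ the digit $\kappa_{(i/2)\bmod b}(v)$.
Reserved vertices will not be switched again in that round.

A cluster covers $b$ consecutive even levels, and at most $b$ of its
vertices are roots at these levels. Each of its edges that avoids those
vertices is therefore separated. Let $P$ consist of all other edges of
$G$. It remains to separate $P$. We note that
\begin{equation}\label{sparse}
\text{every $X\subseteq V$ spans at most $C|X|$ edges of $P$ of any one
level.}
\end{equation}
Indeed, a level has at most $q$ classes. In one class, $X$ spans at most
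$b|X|$ cluster edges of $P$. The edges of that class outside clusters
contain no $\lambda$-edge-connected subgraph. Repeated splitting along
cuts of size less than $\lambda$ shows that $X$ spans at most
$\lambda|X|$ of them.

For $S\subseteq V$, consider the vertices of $S$ that lie in a given
$i$-part and are not reserved at $i$. We call this set an
{\em $(S,i)$-block} if it has at least three elements, or consists of
the two ends of an edge of level $i$. A level $i$ is {\em $S$-good} for
$v$ if $v$ belongs to an $(S,i)$-block.

For $v\in U\subseteq V$, let $d_U(v)$ count the edges of $P$ from $v$ to
$U$. Let $n_U(v)$ count the levels $i$ such that $v$ is in a cluster
covering $i$ or is joined to $U$ by an edge of level $i$. Put
$$h_U(v)=n_U(v)+d_U(v)/C.$$

\begin{lemma}\label{layer}
Every nonempty $U\subseteq V$ has a nonempty subset $W$ such that, with
$S=W\cup(V\setminus U)$, each $v\in W$ has at least $h_U(v)/63$ levels
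that are $S$-good.
\end{lemma}
\begin{proof}
Let $N=\sum_{v\in U}n_U(v)$. By (\ref{sparse}),
$\sum_{v\in U}d_U(v)\le2CN$, so $\sum_{v\in U}h_U(v)\le3N$. Suppose the
lemma fails. Starting with $S=V$, we can delete the vertices of $U$ one
at a time so that each $v$ has fewer than $h_U(v)/63$ good levels just
before its deletion. The total number $M$ of these good levels
satisfies $M<N/21$. We split the pairs $(v,i)$ counted by $N$ into three
types.
\begin{enumerate}
\item {\em The level $i$ is $V$-good for $v$.} Suppose a $(V,i)$-block
has $t\ge1$ vertices in $U$. The first of these to be deleted
contributes to $M$, as do all but the last two. Since
$\max\{1,t-2\}\ge t/3$, there are at most $3M$ pairs of this type.
\item {\em The vertex $v$ is reserved at $i$.} A cluster containing $v$
covers an odd level $i'=i\pm1$. No vertex is reserved at $i'$, so
$(v,i')$ has the first type. There are thus at most $6M$ such pairs.
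\item {\em All other pairs.} The $i$-part of $v$ has at most two
unreserved vertices, with no edge of level $i$ between them. Also $v$
is in no cluster covering $i$. Hence an edge of level $i$ joins $v$ to
a reserved vertex $u\in U$. The pair $(u,i)$ has the second type and
arises at most twice, so there are at most $12M$ such pairs.
\end{enumerate}
This gives $N\le21M$, a contradiction.
\end{proof}

\medskip
Put $\theta=1/40000$, and choose an integer $K\ge2000$ with
$K=O(\log C)$ such that
\begin{equation}\label{K}
6Ct\,2^{-\theta t}\le\theta\qquad\text{for all }t\ge K.
\end{equation}
Starting with $U=V$, we remove {\em layers} from $U$ until it is empty.
If some $v\in U$ has $h_U(v)\le K$, remove the {\em light} layer
$\{v\}$. Otherwise remove the {\em heavy} layer $W$ given by Lemma
\ref{layer}. When discussing a layer, we use $U$ for the set just
before its removal and write $h=h_U$. A layer is responsible for the
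edges of $P$ inside $U$ that meet it. Every edge of $P$ is the
responsibility of one layer.

Consider a heavy layer $W$, and let $S=W\cup(V\setminus U)$. Assign each
of its edges to an end in $W$, choosing an end with larger $h$ if both
are in $W$. On each $(S,i)$-block fix an auxiliary spanning cycle, or a
single edge if the block has two vertices. Call these auxiliary edges
the {\em links} at level $i$.

A {\em plan} lets each $v\in W$ select at most one incident link at each
level. For an edge $uv$ assigned to $v$, a level is {\em useful} if, at
that level, $v$ selects a link not containing $u$, and no vertex other
than $v$ selects a link containing $u$ or $v$.

\begin{lemma}\label{plan}
Every heavy layer has a plan in which each edge assigned to a vertex
$v$ has at least $\theta h(v)$ useful levels.
\end{lemma}
\begin{proof}
For $v\in W$ fix a set $\Lambda(v)$ of $\lceil h(v)/63\rceil$ levels
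that are $S$-good. Independently for all $v\in W$ and $i\in\Lambda(v)$,
let $v$ select at most one link, each incident link having probability
$1/16$. No other selections are made.

Let $e=uv$ be assigned to $v$. At every level of $\Lambda(v)$, except
possibly the level of $e$, some link at $v$ avoids $u$. At most four
links contain $u$ or $v$. With probability at least $1/2$, none of them
is selected by a vertex other than $v$. So each of these levels is
useful with probability at least $1/32$, independently of the others.
The expected number $\mu$ of useful levels is at least
$(h(v)/63-1)/32\ge h(v)/2100$. Let $\mathcal E_e$ be the event that
there are fewer than $\theta h(v)$. As $\theta h(v)\le\mu/2$, Chernoff's
bound gives
$$\Pr(\mathcal E_e)\le\exp(-\mu/8)\le\exp(-2\theta h(v)).$$

Put $p_e=\exp(-\theta h(v))\le1/2$. The event $\mathcal E_e$ depends
only on selections at levels in $\Lambda(v)$, made by $u$, $v$ and their
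link-neighbours. These are at most $6|\Lambda(v)|\le h(v)$ random
variables.

Conversely, the selection of $x$ at level $i$ is relevant only to edges
meeting $x$ or one of its at most two link-neighbours. These vertices
lie in $S$, and those outside $W$ meet no edge of the layer. A vertex
$y\in W$ meets at most $Ch(y)$ edges $e'$ of the layer. By the
assignment rule, each has $p_{e'}\le\exp(-\theta h(y))$. By (\ref{K}),
the sum of $p_{e'}$ over the events involving any one variable is
therefore at most $\theta/2$. Write $e'\sim e$ when the two events share
a variable. Since $1-p\ge\exp(-2p)$ for $0\le p\le1/2$,
$$p_e\prod_{e'\sim e}(1-p_{e'})\ge\exp(-2\theta h(v))
\ge\Pr(\mathcal E_e).$$
This is the hypothesis of the general Lov\'asz local lemma
\cite[Lemma 5.1.1]{AS}. So some plan avoids all the events.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{chi}.}
Take $k=2^KCK+1$. Since $C=O(\chi^6)$ and $K=O(\log C)$, we have
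$k\le\chi^c$ for an absolute constant $c$. Fix the weights of the
vertices in heavy layers arbitrarily, and fix a plan from Lemma
\ref{plan} for each heavy layer.

In each round, first treat the reserved vertices as described above.
Then let the layers act in the reverse order of their removal. A light
layer will only choose a residue class of its own list. A heavy layer
will only switch the ends of its links, and these are unreserved
vertices of $W\cup(V\setminus U)$. Consequently, when a layer $W$ acts,
the current digits on $U\setminus W$ are already final. After it has
acted, those on $W$ are final too.

Consider a light layer $\{v\}$. Let $a$ be the number of its edges not
yet separated, and $l$ the size of the remaining list of $v$. Initially
$a/l\le CK/k$. The vertex is reserved in at most $K$ rounds, and in each
of these the ratio at most doubles. In any other round, suppose that
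$l_t$ remaining weights give $v$ the digit $t$, and that $a_t$ of the
$a$ edges have digit $t$ at their other end. Since $l_0+l_1=l$ and
$a_0+a_1=a$, we can choose $t$ with $l_t>0$ and $a_t/l_t\le a/l$. At the
end $l=1$ and $a\le2^KCK/k<1$. So all edges of the layer are separated.

For a heavy layer we use the potential of Erd\H{o}s and Selfridge
\cite{ES}. Give each unseparated edge assigned to $v$ the mass $2^{-s}$,
where $s$ is the number of its useful levels not yet played. By Lemma
\ref{plan} and (\ref{K}), the total mass at $v$ is initially at most
$Ch(v)2^{-\theta h(v)}<1$.

Suppose that $v$ has selected a link at the current level. Consider the
unseparated edges assigned to $v$ for which this level is useful. No
other selection of the layer affects their ends. Each of these edges is
therefore separated by exactly one of two options: switching the ends
of the link, or not switching them. Choose an option that separates at
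least half of their mass. The surviving ones double their mass, so the
total at $v$ does not increase. An edge that was never separated would
finish with mass $1$, which is impossible.

Thus every edge of $G$ is separated, and the weighting is
proper.\hfill\rule{0.5em}{0.809em}

\section{Permanent index of $3$-trees}

A {\em $3$-tree} is obtained from $K_4$ by repeatedly adding a vertex
adjacent to the three vertices of a triangle. The proof below adapts
the divisibility argument of \cite{WZd} from primes to powers of $2$.

\begin{theorem}\label{3tree}
If $G$ is a $3$-tree, then $\pind(A_G)=1$, and so $G$ is
$(2,2)$-choosable.
\end{theorem}
\begin{proof}
Choose a vertex $v_1$ of degree $3$, with neighbours $v_2,v_3,v_4$.
These four vertices form a clique. A chordal graph has a perfect
elimination ordering ending with any given clique. Hence we can
continue the ordering to $v_1,\dots,v_n$ so that each vertex has at most
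three earlier neighbours. As $|E(G)|=3n-6$, each $v_j$ with $j\ge4$ has
exactly three. Let
\begin{align*}
Q&=x_1x_3\prod_{v_iv_j\in E(G),\ i<j}(x_j-x_i),\\
H&=x_1x_2x_3(x_3+x_1)(x_3+x_2)\,x_4^2(x_4+x_3)
\prod_{v_iv_j\in E(G),\ i<j,\ j\ge5}h_{ij},
\end{align*}
where $h_{2j}=x_j$ and $h_{ij}=x_j+x_i$ for $i\ne2$. Both are products
of $3n-4$ linear forms. Index the rows of a matrix $M$ by the factors of
$Q$ and its columns by the factors of $H$. Each entry is the scalar
product of the two coefficient vectors. Multilinearity gives the
identity (see \cite{Cao,Zhu})
$$\per(M)=\sum_\alpha\alpha_1!\cdots\alpha_n!\,Q_\alpha H_\alpha,$$
where $Q_\alpha$ and $H_\alpha$ are the coefficients of $x^\alpha$.

The exponent of $2$ in $a!$ is at least $(a-1)/2$, with equality only
for $a=1,3$. So every term with $\alpha\notin\{1,3\}^n$ is divisible by
$2^{n-1}$. The polynomial $H$ has degree $2$ in each of $x_1$ and $x_2$.
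Thus the only remaining term has $\alpha=(1,1,3,\dots,3)$. In both $Q$
and $H$, this monomial arises only by taking the variable of largest
index from every factor. Hence $\per(M)\equiv2^{n-2}\pmod{2^{n-1}}$, and
$\per(M)\ne0$.

Expand along the two rows $x_1,x_3$. This gives a submatrix with nonzero
permanent whose rows are the edges of $G$. On these rows, a factor $x_j$
of $H$ gives the column $A_G(v_j)$, and a factor $x_j+x_i$ gives
$A_G(v_iv_j)$. Only $A_G(v_4)$ can occur twice. By (\ref{col}), its
second copy equals
$$\tfrac12\bigl(A_G(v_1v_4)+A_G(v_2v_4)-A_G(v_1v_2)\bigr),$$
and none of these three columns has been used. By multilinearity, one
of them can replace that copy while keeping the permanent nonzero.
\end{proof}

\end{document}
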